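\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\S{\mathbb{S}}
\def\M{\mathcal{M}}
\def\B{\mathcal{B}}
\def\H{\widetilde{H}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{A classification of centrally symmetric manifolds with few vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Klee and Novik found a centrally symmetric triangulation of $\S^i\times\S^{d-i-2}$ with $2d$ vertices, the least possible number, for all $0\leq i\leq d-2$. We determine all such triangulations: they correspond to the uniform oriented matroids of rank $i+1$ on $d$ elements. Each of them is PL homeomorphic to the standard product, and no other closed $(d-2)$-manifold, apart from the sphere, has a centrally symmetric triangulation with at most $2d$ vertices. For $\S^{k-1}\times\S^{k-1}$ the number of these triangulations is doubly exponential in $k$. We also decide for which $i$ and $d$ a vertex-transitive cyclic or dihedral action is possible, completing the proof of a conjecture of Lutz, and we construct an infinite edge-transitive family.
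\end{abstract}

\section{Introduction}

Which closed manifolds of dimension $d-2$ have a centrally symmetric (cs) triangulation with at most $2d$ vertices, and what do these triangulations look like? With fewer than $2d$ vertices only the sphere can occur, so $2d$ is the first interesting number.

Products of two spheres have been the main source of examples. K\"uhnel and Lassmann \cite{KL} treated $\S^1\times\S^{d-3}$. Sparla found a cs $12$-vertex triangulation of $\S^2\times\S^2$ and conjectured that $4k$ vertices suffice for $\S^{k-1}\times\S^{k-1}$. Lassmann and Sparla \cite{LS} classified the $12$-vertex examples that have a cyclic symmetry, and Lutz \cite{Lutz-thesis, Lutz} enumerated examples with cyclic or dihedral symmetry in low dimensions. Klee and Novik \cite{KN} then settled the existence problem. For every $0\leq i\leq d-2$ they constructed one cs $2d$-vertex triangulation of $\S^i\times\S^{d-i-2}$, with a vertex-transitive group of order $4d$ that is dihedral unless $i$ and $d$ are both even. Later Wang and Zheng \cite{WZ} gave a second construction for $i=2$, together with an inductive scheme for larger $i$.

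Our main result answers the opening question in full. Write $C^*_d$ for the boundary complex of the $d$-dimensional cross polytope. Its faces can be read as sign vectors of length $d$, and every cs complex with at most $2d$ vertices can be identified with one of its subcomplexes. For a uniform oriented matroid $\M$ on $[d]=\{1,\ldots,d\}$, let
$$
\Delta(\M):=\{\sigma\in C^*_d \ : \ \sigma \mbox{ contains no circuit and no cocircuit of } \M\}.
$$

\begin{theorem}\label{main}
Let $d\geq 3$.
\begin{enumerate}
\item[(a)] If $\M$ is a uniform oriented matroid of rank $i+1$ on $[d]$, where $0\leq i\leq d-2$, then $\Delta(\M)$ is a cs combinatorial manifold with $2d$ vertices that is PL homeomorphic to $\S^i\times\S^{d-i-2}$.
\item[(b)] Conversely, let $\Delta$ be a subcomplex of $C^*_d$ that triangulates a closed $(d-2)$-manifold, or is just a closed $\Z_2$-homology $(d-2)$-manifold. Then $\Delta$ is either a combinatorial sphere or one of the complexes in part (a).
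\item[(c)] Two complexes $\Delta(\M)$ and $\Delta(\M')$ from part (a) are isomorphic if and only if $\M'$ is obtained from $\M$ or from its dual by relabeling and reorientation.
\end{enumerate}
\end{theorem}

The Klee--Novik triangulation is the one that belongs to the alternating oriented matroid. Part (b) shows that their list of manifolds cannot be extended: nontrivial sphere bundles that are not homeomorphic to a product, products of three spheres of positive dimension, and exotic PL structures all need at least $2d+2$ vertices in the cs setting. Part (b) does not assume that $\Delta$ is symmetric; for non-spheres the symmetry is a conclusion. The spheres that occur are described in Remark \ref{lopsided}.

The list of triangulations, on the other hand, is very long.

\begin{corollary}\label{count}
Let $1\leq i\leq d-3$ and $r=i+1$. The number $N(i,d)$ of isomorphism classes of cs $2d$-vertex triangulations of $\S^i\times\S^{d-i-2}$ satisfies
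$$
\frac{1}{r(d-r)+1}\binom{d}{r}-\log_2\left(2^{d+1}d!\right)\ \leq\ \log_2 N(i,d)\ \leq\ \binom{d}{r}.
$$
In particular, $\log_2\log_2N(k-1,2k)=2k-O(\log k)$.
\end{corollary}

We also sharpen the symmetry statement of \cite{KN}.

\begin{theorem}\label{symmetry}
\begin{enumerate}
\item[(a)] For $1\leq i\leq d-3$, the following are equivalent:
\begin{enumerate}
\item[(i)] some cs $2d$-vertex triangulation of $\S^i\times\S^{d-i-2}$ has a vertex-transitive dihedral group of automorphisms of order $4d$;
\item[(ii)] some such triangulation has a vertex-transitive cyclic group of automorphisms;
\item[(iii)] $i$ is odd, or $d$ is odd, or $d=2i+2$.
\end{enumerate}
\item[(b)] For every prime $p\equiv1\pmod 4$, there is a cs triangulation of $\S^{(p-1)/2}\times\S^{(p-1)/2}$ with $2p+2$ vertices and with a group of automorphisms of order $2p(p^2-1)$ that is transitive on ordered edges.
\end{enumerate}
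\end{theorem}

Lutz \cite[Conjecture 4.9]{Lutz-thesis} conjectured that (i) holds for $i=\lfloor d/2\rfloor-1$. This was proved in \cite{KN} for $d\not\equiv2\pmod4$, and part (a) supplies the remaining case; it turns out that the Klee--Novik complex itself has the required symmetry. Part (a) also explains why Lutz's searches for $\S^2\times\S^4$ and $\S^2\times\S^6$ found nothing.

As in \cite{KN}, we obtain the closed manifold as the boundary of a full-dimensional subcomplex of $C^*_d$. Let $\B(\M)$ consist of the faces of $C^*_d$ that contain no circuit of $\M$, and let $\M^*$ denote the dual of $\M$.

\begin{theorem}\label{main-B}
Let $\M$ be a uniform oriented matroid of rank $r$ on $[d]$, where $1\leq r\leq d-1$.
\begin{enumerate}
\item[(a)] $\B(\M)$ is pure of dimension $d-1$, and the remaining facets of $C^*_d$ generate $\B(\M^*)$.
\item[(b)] $\B(\M)$ is a combinatorial manifold with boundary $\Delta(\M)$.
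\item[(c)] $\B(\M)$ is PL homeomorphic to $\S^{r-1}\times\mathbb{B}^{d-r}$.
\end{enumerate}
\end{theorem}

For a concrete picture, take a generic $r$-dimensional linear subspace of $\R^d$ and keep the facets of the cross polytope whose interiors it meets. They generate $\B(\M)$ for the oriented matroid of that subspace.

Two earlier ideas are essential to us. The first is Lawrence's theory of lopsided sets \cite{Lawrence}. He characterized the tope sets of uniform oriented matroids as the symmetric sets of vertices of a cube whose restrictions to proper faces are lopsided. Proposition \ref{recognition} is a homological counterpart of that theorem, for which we give a direct proof. The second is the method of \cite{KN}, also used in \cite{WZ}, of cutting a complex into the stars of two antipodal vertices. A collapse of the alternating complex onto a small cross polytope is noted in a remark in \cite{KN}, where it is used to identify that complex as a disc bundle; see \cite{Machacek} for the projective analogue. We use such a collapse to obtain the product structure, and so we do not need the theorem of Kreck on which \cite{KN} and \cite{WZ} rely.

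Section 2 fixes notation and recalls the background. Section 3 proves Theorem \ref{main-B}, and Section 4 proves the classification. Section 5 deals with symmetries. In Section 6 we count faces and triangulations.

\section{Preliminaries}

We distinguish the {\em void} complex, which has no faces, from the complex $\{\emptyset\}$. Homology is reduced and, unless stated otherwise, has coefficients in $\Z_2$. Thus the void complex has no homology, and $\H_{-1}(K)\neq0$ exactly when $K=\{\emptyset\}$. A complex is {\em acyclic} if it is not void and has no homology. We write $\lk_K\sigma$ for the link of $\sigma$ in $K$, taken to be void if $\sigma\notin K$, and $*$ for the join. A {\em closed homology $n$-manifold} is a pure $n$-dimensional complex in which the link of each nonempty face $\sigma$ has the homology of $\S^{n-|\sigma|}$. Every triangulation of a closed topological manifold is of this kind.

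A combinatorial ball or sphere is a complex PL homeomorphic to a simplex or to its boundary. In a combinatorial manifold the links of all nonempty faces are combinatorial balls or spheres of the appropriate dimension; the faces whose links are balls form the boundary. If $D$ is a PL ball and $P\cap D$ is a codimension-one ball in $\partial D$, then passing from $P\cup D$ to $P$ is an {\em elementary collapse}; a {\em collapse} is a finite sequence of these. We use the following facts from \cite[Chapters 2 and 3]{RS}.

\begin{itemize}
\item[(P1)] The cone over a PL ball or sphere is a PL ball. Two PL $n$-balls that meet in an $(n-1)$-ball lying in both boundaries form a PL $n$-ball.
\item[(P2)] The boundary of a compact PL manifold has a collar, and attaching a collar does not change the PL type.
\item[(P3)] Let $Q$ be a compact polyhedron in a closed PL manifold. A neighborhood of $Q$ that is a compact PL manifold and collapses to $Q$ is a regular neighborhood of $Q$. Any two regular neighborhoods of $Q$ are PL homeomorphic.
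\end{itemize}

For a finite set $E$, let $C^*_E$ be the complex on $\{x_e,y_e: e\in E\}$ whose faces are the sets containing no pair $\{x_e,y_e\}$. So $C^*_d=C^*_{[d]}$ and $C^*_\emptyset=\{\emptyset\}$. We read $x_e$ as a plus sign and $y_e$ as a minus sign in position $e$. The {\em support} $\supp\sigma$ of a face is the set of positions that it uses, and $-\sigma$ is its image under the antipodal map $x_e\leftrightarrow y_e$. We write $\sigma-e$ for $\sigma\setminus\{x_e,y_e\}$, and $E-e$ for $E\setminus\{e\}$.

We define uniform oriented matroids by the orthogonality axiom of Bland and Las Vergnas; see \cite[Section 3.4]{OM} for the equivalence with the other axiom systems.

\begin{defn}\label{def-OM}
Let $|E|=d$ and $0\leq r\leq d$. A {\em uniform oriented matroid} $\M$ of rank $r$ on $E$ consists of a pair of antipodal faces $\pm X$ of $C^*_E$ for each support of size $r+1$, called {\em circuits}, and a pair of antipodal faces $\pm Y$ for each support of size $d-r+1$, called {\em cocircuits}, subject to the following condition.
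\begin{equation}\label{orth}
\mbox{No face of $C^*_E$ contains both a circuit and a cocircuit.}
\end{equation}
\end{defn}

The supports of a circuit and a cocircuit always meet, and \eqref{orth} says that their signs agree in some position and disagree in another. Interchanging circuits and cocircuits gives the {\em dual} $\M^*$, of rank $d-r$. To {\em relabel and reorient} is to apply an automorphism of $C^*_E$.

Let $e\in E$. If $r<d$, the {\em deletion} $\M\backslash e$ has as circuits the circuits of $\M$ that avoid position $e$, and as cocircuits the faces $Y-e$, where $Y$ is a cocircuit of $\M$ that uses position $e$. It is a uniform oriented matroid of rank $r$ on $E-e$. If $r>0$, the {\em contraction} $\M/e:=(\M^*\backslash e)^*$ has rank $r-1$.

\begin{example}\label{realizable}
Let $U\subseteq\R^E$ be the row space of an $r\times d$ matrix with no vanishing maximal minor. Take as cocircuits the sign patterns of the nonzero vectors of minimal support in $U$, and as circuits those of $U^\perp$. Condition \eqref{orth} holds because a vector of $U$ and a vector of $U^\perp$ have inner product zero. Replacing $U$ by $U^\perp$ gives the dual.
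\end{example}

The next lemma is the Farkas lemma for oriented matroids. We include the short proof.

\begin{lemma}\label{farkas}
Let $\M$ be a uniform oriented matroid of rank $r$ on $E$, where $|E|=d\geq1$.
\begin{enumerate}
\item[(a)] Each facet of $C^*_E$ contains a circuit or a cocircuit, but not both.
\item[(b)] If $r\geq1$, each face that contains no circuit lies in a facet that contains a cocircuit.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{orth}, a facet $F$ cannot contain both. If $r=0$ every vertex is a circuit, and if $r=d$ every vertex is a cocircuit. Let $0<r<d$, pick $e\in E$, and use induction on $d$. We are done if $F-e$ contains a circuit of $\M\backslash e$ or a cocircuit of $\M/e$. Otherwise $F$ contains $Y-e$ and $X-e$ for some cocircuit $Y$ and circuit $X$ that both use position $e$. By \eqref{orth} they disagree there, so one of them is contained in $F$.

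(b) Let $\sigma$ be such a face. Circuits have $r+1$ elements, so after enlarging $\sigma$ we may assume that $|\sigma|\geq r$. Delete all positions outside $\supp\sigma$ and apply (a). This gives a cocircuit $Y$ of $\M$ that agrees with $\sigma$ wherever both are defined. Any facet containing $\sigma\cup Y$ will do.
\end{proof}

\section{The main construction}

This section is devoted to the complex $\B(\M)$ of all faces of $C^*_E$ that contain no circuit of $\M$. It equals $\{\emptyset\}$ in rank $0$ and $C^*_E$ in rank $|E|$.

\begin{example}\label{alternating}
The circuits of the alternating oriented matroid of rank $i+1$ on $[d]$ are the faces with $i+2$ elements whose signs alternate from left to right. A facet contains none of them exactly when its sign changes at most $i$ times. So in this case $\B(\M)$ is the complex $\B(i,d)$ of \cite{KN}.
\end{example}

\begin{proof}[Proof of Theorem \ref{main-B}(a)]
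By Lemma \ref{farkas}, $\B(\M)$ is generated by the facets that contain a cocircuit whenever $r\geq1$. Dually, $\B(\M^*)$ is generated by the facets that contain a circuit. Each facet is of exactly one of these two kinds.
\end{proof}

For the other parts we need operations on complexes that mirror deletion and contraction. For a subcomplex $K\subseteq C^*_E$ and $e\in E$, put
$$
K/e:=\lk_Kx_e\cap\lk_Ky_e\ \subseteq\ C^*_{E-e}.
$$
This operation commutes with taking the link of a face that avoids position $e$. Suppose that $K$ is generated by facets of $C^*_E$. Then
\begin{equation}\label{cones}
K=(x_e*\lk_Kx_e)\cup(y_e*\lk_Ky_e),
\end{equation}
and the two cones meet in $K/e$. By the Mayer--Vietoris sequence,
\begin{equation}\label{MV}
\H_k(K)\cong\H_{k-1}(K/e)\quad\mbox{for all }k.
\end{equation}
This remains true if one of the links is void, since then both sides vanish.

\begin{defn}
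The link of a face $\sigma$ in $K\subseteq C^*_E$ is {\em full} if it equals $C^*_{E\setminus\supp\sigma}$. The complex $K$ is {\em admissible} if the link of each of its nonempty faces is acyclic or full.
\end{defn}

\begin{lemma}\label{admissible}
Let $K\subseteq C^*_E$ be admissible.
\begin{enumerate}
\item[(a)] If $K$ has a vertex, then $K$ is generated by facets of $C^*_E$.
\item[(b)] All links in $K$ are admissible, and so is $K/e$ for each $e\in E$.
\item[(c)] If $K$ is acyclic, then it is a combinatorial ball of dimension $|E|-1$.
\item[(d)] If $K$ has a vertex, then it is a combinatorial manifold. A nonempty face of $K$ is on the boundary exactly when it lies in a facet of $C^*_E$ that is not in $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The link of a maximal face $\sigma\neq\emptyset$ is $\{\emptyset\}$. It is not acyclic, so it is full, and $\supp\sigma=E$.

(b) The first claim is clear. Let $\sigma$ be a nonempty face of $K/e$ and put $L=\lk_K\sigma$, so that $\lk_{K/e}\sigma=L/e$. If $L$ is full, so is $L/e$. If $L$ is acyclic, then so is $L/e$, by (a) and \eqref{MV}.

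(c) Use induction on $|E|$. An acyclic complex has a vertex, so \eqref{cones} holds for any $e\in E$. Each of the two links in \eqref{cones} is void, full or acyclic, and in the last case it is a combinatorial ball by (b) and induction. So each of the two cones is either void or a ball of dimension $|E|-1$ whose boundary contains its base. If one cone is void, we are done. Otherwise $K/e$ is not void. It is then acyclic by \eqref{MV} and admissible by (b), so it is a ball of dimension $|E|-2$. Now apply (P1).

(d) By (b) and (c), the links of nonempty faces that are not full are combinatorial balls of the appropriate dimension. The full links are spheres.
\end{proof}

\begin{lemma}\label{B-admissible}
Let $\M$ be a uniform oriented matroid of rank $r$ on $E$. If $r\geq1$, then $\B(\M)/e=\B(\M/e)$ for each $e\in E$. Moreover, $\B(\M)$ is admissible.
\end{lemma}

\begin{proof}
The circuits of $\M/e$ are the faces $X-e$, where $X$ is a circuit of $\M$ that uses position $e$. Hence $\B(\M)/e\subseteq\B(\M/e)$. For the reverse inclusion let $\sigma\in\B(\M/e)$. If $r=1$, then $\sigma=\emptyset$, and $x_e,y_e\in\B(\M)$. If $r\geq2$, then by Lemma \ref{farkas}(b), $\sigma$ lies in a facet $F$ of $C^*_{E-e}$ that contains a cocircuit of $\M/e$. This is also a cocircuit of $\M$, so $F\cup\{x_e\}$ and $F\cup\{y_e\}$ belong to $\B(\M)$. In both cases $\sigma\in\B(\M)/e$.

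We prove admissibility by induction on $|E|$. Let $\sigma$ be a nonempty face of $\B(\M)$, so that $r\geq1$, and let $L$ be its link. If $\supp\sigma=E$, then $L$ is full. Otherwise pick $e\notin\supp\sigma$. By induction, $L/e=\lk_{\B(\M/e)}\sigma$ is void, acyclic or full. In the last case $L$ is full. In the first two cases $L$ is acyclic by \eqref{MV}, which applies because of Lemma \ref{farkas}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-B}(b)]
By Lemmas \ref{B-admissible} and \ref{admissible}(d) and by part (a), $\B(\M)$ is a combinatorial manifold whose boundary is $\B(\M)\cap\B(\M^*)=\Delta(\M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-B}(c)]
Put $K=\B(\M)$ and pick $e\in[d]$. Since $1\leq r<d$, the vertex $x_e$ belongs to $K$ and also to some circuit $X$. Its link does not contain $X-e$, so it is not full and is therefore a $(d-2)$-ball. The same holds for $y_e$. The cone $x_e*\lk_Kx_e$ is thus a ball that meets the rest of $K$ in a codimension-one ball of its boundary, and likewise for $y_e$. Two elementary collapses take $K$ to $\lk_Kx_e\cup\lk_Ky_e$. This union consists of all faces of $K$ that avoid position $e$, so it equals $\B(\M\backslash e)$. Repeating this step, we find that
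\begin{equation}\label{collapse}
\B(\M) \mbox{ collapses to } C^*_J \mbox{ for every } J\subset[d] \mbox{ with } |J|=r.
\end{equation}

Let $N$ be the union of $K$ with a collar of $\Delta(\M)$ in the manifold $\B(\M^*)$. By (P2), $N$ is PL homeomorphic to $K$. It is a neighborhood of $K$ in $C^*_d$, and it collapses to $K$ and hence to $C^*_J$. By (P3), $N$ is a regular neighborhood of $C^*_J$.

Now realize $C^*_d$ as $\{t\in\R^d:\sum_e|t_e|=1\}$, and let $N_0$ be the part where $\sum_{e\notin J}|t_e|\leq1/2$. For faces $\emptyset\neq\sigma\in C^*_J$ and $\tau\in C^*_{[d]\setminus J}$, the set $N_0$ meets the simplex $\sigma\cup\tau$ in a polytope combinatorially equivalent to the product of $\sigma$ with the cone over $\tau$. So, as a polytopal complex, $N_0$ is isomorphic to the product of $C^*_J$ with the cone over $C^*_{[d]\setminus J}$. It is therefore a PL copy of $\S^{r-1}\times\mathbb{B}^{d-r}$ that collapses to $C^*_J$. By (P3), $N$ and $N_0$ are PL homeomorphic.
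\end{proof}

\section{The classification}

We first show that every admissible complex that has a vertex and is not a ball comes from an oriented matroid. The cocircuits are found by contracting until the homology appears in degree $0$.

\begin{proposition}\label{recognition}
Let $K\subseteq C^*_E$ be admissible, and suppose that $\H_{r-1}(K)\neq0$ for some $r\geq1$. Then $K=\B(\M)$ for a uniform oriented matroid $\M$ of rank $r$ on $E$.
\end{proposition}

\begin{proof}
Contracting the elements of $J\subseteq E$ one after another gives
$$
K/J=\{\sigma\in C^*_{E\setminus J}\ :\ \sigma\cup\tau\in K \mbox{ for all }\tau\in C^*_J\},
$$
which is admissible by Lemma \ref{admissible}(b). A complex with homology in a nonnegative degree has a vertex. So Lemma \ref{admissible}(a) allows us to apply \eqref{MV} repeatedly, and
\begin{equation}\label{descent}
\H_{r-1-|J|}(K/J)\neq0\quad\mbox{whenever }|J|\leq r.
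\end{equation}

\smallskip\noindent{\it Cocircuits.} Let $|J|=r-1$. By \eqref{descent}, $K/J$ is disconnected, and all its facets have support $E\setminus J$. Two facets from different components are disjoint, hence antipodal; call them $Y_J$ and $-Y_J$. Any further facet would meet both of them, so there is none. We declare the faces $\pm Y_J$ to be the cocircuits. By the definition of $K/J$,
\begin{equation}\label{in-K}
\mbox{every face of $C^*_E$ that contains a cocircuit belongs to $K$.}
\end{equation}

\smallskip\noindent{\it Circuits.} We declare the circuits to be the faces of $C^*_E$ with $r+1$ elements that are not in $K$. Then \eqref{orth} follows from \eqref{in-K}. We must check that each $I\subseteq E$ of size $r+1$ supports exactly one antipodal pair of circuits.

Fix $e\in I$. By \eqref{descent}, $K/(I-e)=\{\emptyset\}$, so neither $x_e$ nor $y_e$ is a vertex of this complex. Hence some circuit with support $I$ contains $x_e$, and some circuit with support $I$ contains $y_e$. Next let $f\in I-e$ and $J=I\setminus\{e,f\}$. The support of $Y_J$ meets $I$ in $\{e,f\}$. By \eqref{orth}, a circuit with support $I$ must disagree somewhere with $Y_J$ and somewhere with $-Y_J$, so it agrees with $Y_J$ in exactly one of the positions $e,f$. Its sign at $e$ therefore determines its sign at $f$, and reversing the former reverses the latter. As $f$ was arbitrary, there are exactly two circuits with support $I$, and they are antipodal.

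\smallskip
We have defined a uniform oriented matroid $\M$ of rank $r$. No face of $K$ contains a circuit, so $K\subseteq\B(\M)$. The reverse inclusion follows from Lemma \ref{farkas}(b) and \eqref{in-K}.
\end{proof}

It remains to pass from a closed manifold to the complex that it bounds.

\begin{lemma}\label{sides}
Let $d\geq3$, and let $\Delta\subseteq C^*_d$ be a closed homology $(d-2)$-manifold. There is a unique way to divide the facets of $C^*_d$ into two classes so that two adjacent facets lie in different classes exactly when their common ridge is in $\Delta$. Each class generates an admissible complex with boundary $\Delta$.
\end{lemma}

\begin{proof}
Every $(d-3)$-face of $\Delta$ lies in exactly two facets of $\Delta$, so the sum of these facets is a cycle modulo $2$. Since $\H_{d-2}(C^*_d)=0$, it is the boundary of a set of facets of $C^*_d$. This set and its complement are the two classes. They are unique because the facet-ridge graph of $C^*_d$ is connected.

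Let $K$ and $K'$ be the complexes that they generate. The facets of $C^*_d$ containing a given face also form a connected graph, namely that of a cube. So a face in $K\cap K'$ lies in a ridge between the two classes, and $K\cap K'=\Delta$.

Let $\sigma$ be a nonempty face of $K$. If $\sigma\notin\Delta$, then its link in $K$ is full. Suppose that $\sigma\in\Delta$, and let $L$ and $L'$ be its links in $K$ and $K'$. Then $L\cup L'$ is a sphere of dimension $n=d-1-|\sigma|$, and $L\cap L'=\lk_\Delta\sigma$ has the homology of $\S^{n-1}$. Both $L$ and $L'$ are proper subcomplexes of this sphere, so $\H_n(L)=\H_n(L')=0$. In the Mayer--Vietoris sequence, the map $\H_n(L\cup L')\to\H_{n-1}(L\cap L')$ is therefore injective, and hence an isomorphism $\Z_2\to\Z_2$. The rest of the sequence now shows that $L$ and $L'$ are acyclic. Thus $K$ is admissible, and its boundary is $\Delta$ by Lemma \ref{admissible}(d). The same applies to $K'$.
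\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) By Theorem \ref{main-B} with $r=i+1$, $\Delta(\M)$ is a combinatorial manifold PL homeomorphic to $\partial(\S^i\times\mathbb{B}^{d-i-1})=\S^i\times\S^{d-i-2}$. It is invariant under the antipodal map. It has all $2d$ vertices, because circuits and cocircuits have at least two elements.

(b) Let $K$ be one of the two complexes of Lemma \ref{sides}. If $K$ is acyclic, it is a combinatorial ball by Lemma \ref{admissible}(c), and $\Delta=\partial K$ is a combinatorial sphere. Otherwise $\H_{r-1}(K)\neq0$ for some $r$. Here $1\leq r\leq d-1$, since $K$ has a vertex and is a proper subcomplex of $C^*_d$. By Proposition \ref{recognition} and Theorem \ref{main-B}(b), $K=\B(\M)$ and $\Delta=\Delta(\M)$.

(c) One direction is clear. For the other, let $r$ be the rank of $\M$. The homology of $\Delta(\M)$ determines the unordered pair $\{r,d-r\}$. All uniform oriented matroids of rank $1$ are reorientations of one another, so we may assume that $2\leq r\leq d-2$. Then circuits and cocircuits have at least three elements, so the only non-edges of $\Delta(\M)$ and $\Delta(\M')$ are the pairs $\{x_e,y_e\}$. Any isomorphism between them is therefore induced by an automorphism of $C^*_d$. By the uniqueness in Lemma \ref{sides}, this automorphism takes the pair $\{\B(\M),\B(\M^*)\}$ to the corresponding pair for $\M'$. Finally, the circuits of $\M$ are the minimal faces of $C^*_d$ outside $\B(\M)$, and the cocircuits are the minimal faces outside $\B(\M^*)$.
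\end{proof}

\begin{remark}\label{lopsided}
The spheres in Theorem \ref{main}(b) can be described as well. By one of Lawrence's equivalent definitions \cite{Lawrence}, a set of facets of $C^*_d$ is {\em lopsided} if, in the complex that it generates, every antipodally invariant link (that of $\emptyset$ included) is void or full. See \cite{BCDK} for other characterizations, and \cite{CCMW} for a connection with partial shellings of the cross polytope.

The acyclic admissible complexes are exactly those generated by nonempty proper lopsided sets. Indeed, an acyclic complex has odd Euler characteristic, so it has no free involution. Conversely, let $K$ be generated by a nonempty proper lopsided set, and suppose that $\sigma\in K$ is maximal among the faces, $\emptyset$ included, whose links are neither acyclic nor full. Then $\lk_K\sigma$ is admissible and has a vertex. By Proposition \ref{recognition} it is antipodally invariant, a contradiction. So the $(d-2)$-spheres in $C^*_d$ are precisely the boundaries of these lopsided balls.
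\end{remark}

\section{Symmetries}

Throughout this section $r=i+1$ satisfies $2\leq r\leq d-2$, and $\alpha$ denotes the antipodal map. As we saw in the proof of Theorem \ref{main}(c), each automorphism of $\Delta(\M)$ is an automorphism of $C^*_d$ that either preserves or interchanges $\B(\M)$ and $\B(\M^*)$.

\begin{proof}[Proof of Theorem \ref{symmetry}(a)]
(i)$\Rightarrow$(ii). A vertex stabilizer has order $2$. It is not central, because the action is faithful and transitive, so it is generated by a reflection. The rotation subgroup, of order $2d$, then acts freely on the $2d$ vertices, and hence transitively.

(ii)$\Rightarrow$(iii). By Theorem \ref{main}, the triangulation is $\Delta(\M)$ for some $\M$ of rank $r$. Let $g$ be an automorphism that permutes the vertices in one cycle of length $2d$. The involution $\alpha$ commutes with $g$, so it is a power of $g$, and $\alpha=g^d$. Suppose that $d$ is even and $d\neq2r$. Then $\B(\M)$ and $\B(\M^*)$ have different homotopy types, so $g$ preserves $\B(\M)$. It acts on $\H_{r-1}(\B(\M);\Z)\cong\Z$ by $\pm1$, and hence $\alpha=g^d$ acts trivially. By \eqref{collapse}, this group is generated by the fundamental class of the $(r-1)$-sphere $C^*_J$, on which $\alpha$ acts by $(-1)^r$. So $r$ is even, that is, $i$ is odd.

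(iii)$\Rightarrow$(i). If $i$ or $d$ is odd, this is \cite[Theorem 1.1]{KN}. Suppose that $i$ is even and $d=2i+2$. Let $\B(i,d)$ be the complex of Example \ref{alternating}. We use three automorphisms of $C^*_d$, all of which appear in \cite{KN}:
\begin{itemize}
\item $\rho$ moves position $j$ to position $j+1$ modulo $d$, keeping signs;
\item $\varepsilon$ moves position $j$ to position $d+1-j$, keeping signs;
\item $\gamma$ reverses the signs in the even positions.
\end{itemize}
Clearly $\varepsilon$ preserves $\B(i,d)$. The number of sign changes of a facet read cyclically is its number of sign changes rounded up to an even integer. As $i$ is even, $\rho$ preserves $\B(i,d)$ too. The map $\gamma$ turns a facet with $s$ sign changes into one with $2i+1-s$ sign changes, so it interchanges $\B(i,d)$ with the complementary complex. Thus all three maps preserve $\partial\B(i,d)$.

Put $g=\gamma\rho$. Under $g^d$ each vertex returns to its position after $d/2=i+1$ reversals of sign. This number is odd, so $g^d=\alpha$, and $g$ is a cycle of length $2d$. Since $d$ is even, $\varepsilon\gamma\varepsilon=\rho^{-1}\gamma\rho=\alpha\gamma$. Together with $\varepsilon\rho\varepsilon=\rho^{-1}$ this gives
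$$
\varepsilon g\varepsilon=\alpha\gamma\rho^{-1}=\rho^{-1}\gamma=g^{-1}.
$$
So $g$ and $\varepsilon$ generate a vertex-transitive dihedral group of order $4d$.
\end{proof}

For $d\neq2i+2$, the full automorphism group of the Klee--Novik triangulation has order $4d$ \cite{BD}. In the middle dimension, other oriented matroids give groups whose order is cubic in $d$. We use an eigenspace of the Paley conference matrix. The idea of proving such spaces generic by Chebotar\"ev's theorem comes from frame theory \cite{ACM}. That theorem says that for a prime $p$ and $\omega=e^{2\pi\sqrt{-1}/p}$, all square submatrices of $(\omega^{ka})_{k,a\in\F_p}$ are nonsingular \cite{SL}.

\begin{proof}[Proof of Theorem \ref{symmetry}(b)]
Let $\eta$ be the quadratic character of $\F_p$, with $\eta(0)=0$, and let $Q$ be the group of nonzero squares. Note that $\eta(-1)=1$. Put $E=\F_p\cup\{\infty\}$, $v_a=(a,1)$ for $a\in\F_p$, and $v_\infty=(1,0)$. Identify the vertices of $C^*_E$ with the $Q$-orbits of nonzero vectors of $\F_p^2$: the vertex $x_a$ is the orbit of $v_a$, and $y_a$ is the other orbit on the same line. The group $G=\mathrm{GL}_2(\F_p)/Q$ has order $2p(p^2-1)$ and acts faithfully on $C^*_E$. It is transitive on ordered edges, since these come from ordered bases of $\F_p^2$.

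Identify $\R^E$ with the space of real functions $f$ on $\F_p^2\setminus\{0\}$ that satisfy $f(\lambda v)=\eta(\lambda)f(v)$, using the coordinates $f(v_a)$. The sign pattern of $f$ is the set of orbits on which $f$ is positive, and $G$ acts by $(gf)(v)=f(g^{-1}v)$. Define
$$
(Sf)(v)=\sum_{a\in E}\eta(\det(v,v_a))\,f(v_a).
$$
No summand changes when $v_a$ is rescaled, and it follows that
\begin{equation}\label{anti}
Sg=\eta(\det g)\,gS\quad\mbox{for }g\in G.
\end{equation}
The matrix of $S$ is symmetric, with $S_{ab}=\eta(a-b)$, $S_{a\infty}=1$ for $a,b\in\F_p$, and $S_{\infty\infty}=0$.

For $k\in\F_p\setminus\{0\}$, let $f_k$ have coordinates $\omega^{ka}$ at $a\in\F_p$ and $0$ at $\infty$. The quadratic Gauss sum gives $Sf_k=\eta(k)\sqrt p\,f_k$. Let $f_\pm$ have coordinates $1$ on $\F_p$ and $\pm\sqrt p$ at $\infty$; then $Sf_\pm=\pm\sqrt p\,f_\pm$. These $p+1$ vectors form a basis of $\mathbb{C}^E$. So the real eigenspace $U$ for $\sqrt p$ has dimension $r=(p+1)/2$, and $U^\perp$ is the eigenspace for $-\sqrt p$.

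The complexification of $U$ has the basis consisting of $f_+$ and the $f_k$ with $k\in Q$. A maximal minor of this basis is a minor of $(\omega^{ka})$ if it avoids the column $\infty$, and is $\pm\sqrt p$ times such a minor otherwise. None of them vanishes, so $U$ defines a uniform oriented matroid $\M$ as in Example \ref{realizable}. By \eqref{anti}, every $g\in G$ preserves or interchanges $U$ and $U^\perp$. Hence $G$ preserves $\Delta(\M)$, which is the required triangulation by Theorem \ref{main}(a).
\end{proof}

\section{Remarks on face numbers and the number of triangulations}

Effenberger and K\"uhnel \cite{EK} expected a vertex-minimal cs triangulation of a product of two spheres to contain the skeleton of the cross polytope up to the dimension of the smaller sphere. The classification confirms this, and it also determines all face numbers. Put $t(r,n)=2\sum_{k=0}^{r-1}\binom{n-1}{k}$.

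\begin{proposition}
Let $d\geq3$, and let $\Delta$ be a cs $2d$-vertex triangulation of $\S^i\times\S^{d-i-2}$. Then $\Delta$ contains the $\min\{i,d-i-2\}$-skeleton of $C^*_d$. Each $J\subseteq[d]$ of size $n\geq1$ is the support of exactly $t(i+1,n)+t(d-i-1,n)-2^n$ faces of $\Delta$.
\end{proposition}

\begin{proof}
We have $\Delta=\Delta(\M)$ with $\M$ of rank $r=i+1$. The first claim follows from the sizes of circuits and cocircuits. For the second, we show that $\B(\M)$ has $t(r,n)$ faces with support $J$, for all $r$ and all $n\geq1$. This is clear if $r=0$ or $n\leq r$. Otherwise delete the positions outside $J$ and pick $e\in J$. The links of $x_e$ and $y_e$ have union $\B(\M\backslash e)$ and intersection $\B(\M/e)$. By induction the count is $t(r,n-1)+t(r-1,n-1)=t(r,n)$. Now apply inclusion-exclusion to $\B(\M)\cup\B(\M^*)=C^*_d$ and $\B(\M)\cap\B(\M^*)=\Delta$.
\end{proof}

So face numbers cannot tell these triangulations apart. To count them, we use a standard way of producing many oriented matroids (compare \cite[Section 7.4]{OM}): start from a configuration with many degeneracies and resolve them independently.

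\begin{proof}[Proof of Corollary \ref{count}]
A uniform oriented matroid is determined by its chirotope, which is one sign for each $r$-subset \cite[Section 3.5]{OM}. With Theorem \ref{main}, this gives the upper bound.

The sums of the $r$-subsets of $[d]$ take $r(d-r)+1$ values. So some value $c$ is taken by $m\geq\binom dr/(r(d-r)+1)$ subsets, which we call {\em ties}. The determinant of the vectors $(1,a,\ldots,a^{r-2},a^r-ca^{r-1})$ for $a=a_1,\ldots,a_r$ is
$$
D(a_1,\ldots,a_r)=(a_1+\cdots+a_r-c)\prod_{j<k}(a_k-a_j).
$$
Let $\chi$ be any alternating function with values $\pm1$ on $r$-tuples of distinct elements of $[d]$ that equals the sign of $D$ away from the ties. There are $2^m$ such functions. For $I=\{a_0<\cdots<a_r\}$, define a circuit by giving position $a_k$ the sign $(-1)^k\chi(I-a_k)$. For an ordered $(r-1)$-set $J$, define a cocircuit by giving each position $e\notin J$ the sign $\chi(e,J)$. Include the negatives of both.

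To verify \eqref{orth}, we must show that the numbers
$$
s_k=(-1)^k\chi(I-a_k)\chi(a_k,J),\qquad a_k\in I\setminus J,
$$
take both signs. Cramer's rule gives
$$
\sum_{a_k\in I\setminus J}(-1)^kD(I-a_k)D(a_k,J)=0,
$$
and each nonzero summand has sign $s_k$. So we are done unless all summands vanish. At most one of the sets $I-a_k$ is a tie, and at most one of the sets $J\cup\{a_k\}$ is a tie. Hence in the remaining case $I=J\cup\{a,b\}$. Reordering $I$ changes all $s_k$ by a common sign, so we may order it as $(a,b,J)$. The two numbers are then $\chi(b,J)\chi(a,J)$ and $-\chi(a,J)\chi(b,J)$, as required.

The circuits determine the product $\chi(I-a)\chi(I-b)$ for any two $r$-subsets that differ in one element, and so they determine $\chi$ up to a global sign. Some $r$-subset is not a tie, so our $2^m$ oriented matroids are distinct. By Theorem \ref{main}(c), at most $2\cdot2^dd!$ of them give the same triangulation up to isomorphism.
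\end{proof}

\begin{remark}
Known results on oriented matroids now translate directly. Uniform oriented matroids of rank $2$ on $[d]$ form a single class under relabeling and reorientation. So $N(1,d)=1$, and the triangulation of $\S^1\times\S^{d-3}$ from \cite{KL} is the only cs one with $2d$ vertices. The enumeration in rank $3$ (see \cite{RZ}) shows that $\S^2\times\S^3$, $\S^2\times\S^4$ and $\S^2\times\S^5$ have exactly $11$, $135$ and $4382$ vertex-minimal cs triangulations, respectively. For fixed $i\geq2$, the estimates in \cite[Section 7.4]{OM} give $\log_2N(i,d)=\Theta(d^{\,i})$.
\end{remark}

All of our arguments take place inside the cross polytope. They do not address the problem, posed in \cite{WZ}, of triangulating $\S^i\times\S^{d-i-2}$ with fewer than $2d$ vertices when no central symmetry is required.

\end{document}
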